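\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\closys}[1]{\mathcal{L}_{(#1)}}
\newcommand{\clJ}{\mathsf{J}}
\newcommand{\clM}{\mathsf{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\cut}{cut}

\begin{document}
\title{Counting the clonoids between finite algebras is undecidable}
\author{Claude}
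\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\forall\exists$-sentence, a clonoid lattice between two finite algebras is constructed that consists of four elements and two copies of the ideal lattice of the poset of finite models of the sentence. It follows that finiteness of clonoid lattices is $\Sigma^0_2$-complete and countability is $\Pi^1_1$-complete. For clonoids from a finite set $A$ without operations to a finite algebra $\mathbf B$, Sparks's trichotomy is extended to all cases with $\card A\geq\card B$, whereas for each fixed $A$ with $\card A\geq2$ the cardinality problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_1$ be a clone on a set $A$ and $C_2$ a clone on a set $B$. A \emph{$(C_1,C_2)$-clonoid} is a set of functions $A^n\to B$, of varying arities, that is closed under composition with the \emph{source clone} $C_1$ on the inside and with the \emph{target clone} $C_2$ on the outside. The $(C_1,C_2)$-clonoids form a lattice $\closys{C_1,C_2}$. When both clones consist of projections, clonoids are the minor-closed classes of Pippenger~\cite{Pippenger}, which under the name of \emph{minions} govern the complexity of promise constraint satisfaction problems~\cite{BBKO}. Aichinger and Mayr~\cite{AM} introduced the word ``clonoid'' in their work on finitely generated varieties.

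For finite $A$ and $B$, the lattice $\closys{C_1,C_2}$ is finite, countably infinite, or of the cardinality of the continuum. The first step towards describing it is to tell which of these is the case. The model for such results is the following trichotomy, in which $\clJ_A$ is the clone of projections on $A$.

\begin{theorem}[{Sparks~\cite[Theorem~1.3]{Sparks}}]\label{thm:Sparks}
Suppose that $2\leq\card A<\infty$ and $C$ is a clone on $\{0,1\}$. Then $\closys{\clJ_A,C}$ is finite if $C$ contains a near-unanimity operation, countably infinite if $C$ contains a Mal'cev operation but no near-unanimity operation, and of the cardinality of the continuum otherwise.
\end{theorem}

For a clone $C$ on an arbitrary finite set, Sparks showed that a near-unanimity operation makes $\closys{\clJ_A,C}$ finite, that a cube operation makes it countable, and that an idempotent clone without a cube operation has continuum many clonoids. She left three questions open~\cite[Section~1]{Sparks}.
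\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} If $\closys{\clJ_A,C}$ is finite, must $C$ contain a near-unanimity operation?
\item\label{Q2} Is this true at least when $C$ contains a Mal'cev operation?
\item\label{Q3} Are there continuum many clonoids whenever $C$ has no cube operation?
\end{enumerate}

Lehtonen~\cite{Leh-NU} described the finite lattices of Theorem~\ref{thm:Sparks} for $A=\{0,1\}$. He proposed to determine the cardinality of $\closys{C_1,C_2}$ for all pairs of clones, first on $\{0,1\}$ and eventually on arbitrary finite sets. The Boolean case has since been completed~\cite{Leh-card}. On larger sets, finiteness theorems are known for particular classes, notably for many pairs of modules of coprime order (Mayr and Wynne~\cite{MW}; Fioravanti, Kompatscher, and Rossi~\cite{FKR}).

The purpose of this paper is to show that the general problem is as hard as its logical form permits. Our main result, Theorem~\ref{thm:main}, translates any $\forall\exists$-sentence $\varphi$ into a finitely generated clone $C_\varphi$ on a finite set and describes all $(\clM,C_\varphi)$-clonoids, where $\clM$ is the clone of monotone Boolean functions. Apart from four of them, they form two copies of the lattice of ideals of the finite models of $\varphi$, ordered by embeddability. We deduce that, for pairs of finite algebras, having finitely many clonoids is $\Sigma^0_2$-complete and having countably many is $\Pi^1_1$-complete (Theorem~\ref{thm:complete}). Thus no criterion expressible in first-order arithmetic, decidable or not, extends the Boolean classification to all finite sets.

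We also answer Sparks's questions. The answer to \ref{Q2} is positive, and the trichotomy, with cube operations in place of Mal'cev operations, holds whenever $\card A\geq\card B$ (Theorem~\ref{thm:trichotomy}). The answers to \ref{Q1} and \ref{Q3} are negative already for $\card A=2$ and $\card B=3$ (Proposition~\ref{prop:three}). Moreover, for every fixed $A$ with $\card A\geq 2$, each of the three possible outcomes for $\closys{\clJ_A,C}$ is undecidable (Theorem~\ref{thm:JA}).

Clonoids were described by order ideals in~\cite{Leh-NU}, and minors relative to a clone were compared with homomorphisms of finite structures by Lehtonen and Ne\v set\v ril~\cite{LN}. The closest undecidability results known to us are those of McKenzie and Mar\'oti on partial near-unanimity terms (see~\cite{Maroti07}) and of Moore on finitely related clones~\cite{Moore}. Our construction does not use them. In contrast, the existence of a near-unanimity term and that of a cube term are decidable (Mar\'oti~\cite{Maroti09}; Kazda and Zhuk~\cite{KZ}).

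Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:critical} we represent the finite models of $\varphi$ by labelled posets, which we call critical. In Section~\ref{sec:algebra} we build an algebra in whose subpowers the critical posets are the obstructions to interpolation. Section~\ref{sec:main} contains the main result and the completeness theorem, Section~\ref{sec:JA} treats the source clones $\clJ_A$, and Section~\ref{sec:final} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{General}

We write $\IN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. In a quasiordered set, $\up X$ and $\down X$ are the upset and the downset generated by $X$. An \emph{ideal} of a poset $P$ is any downset, possibly empty, and $\Id(P)$ is the lattice of ideals. A finite quasiordered set \emph{has suprema} if every nonempty subset with an upper bound has a least upper bound, which is then unique up to equivalence. It is enough to check this for two-element subsets.

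Logical signatures are finite and consist of relation symbols of positive arity. Equality is always available, and structures are nonempty. For a sentence $\varphi$, let $\Mod(\varphi)$ be the poset of isomorphism classes of finite models of $\varphi$, ordered by embeddability as an induced substructure.

\subsection{Minors, clones, clonoids}

From now on $A$ and $B$ are finite nonempty sets. Let $\mathcal F_{AB}$ be the set of all functions $A^n\to B$ with $n\geq1$, and let $K^{(n)}$ be the $n$-ary part of $K\subseteq\mathcal F_{AB}$. For classes $F$ and $G$ of functions, $FG$ is the set of all composites $f(g_1,\dots,g_m)$ with $f\in F$ and $g_1,\dots,g_m\in G$ of a common arity. Thus $K$ is a $(C_1,C_2)$-clonoid if $KC_1\subseteq K$ and $C_2K\subseteq K$, and the clonoid generated by $F$ is $C_2(FC_1)$. The empty set is a clonoid. We abbreviate $\clJ_{\{0,1\}}$ to $\clJ$. The clone $\clM$ is generated by $\wedge$, $\vee$, $0$, and $1$. In decision problems, a clone is given as the clone of term operations of a finite algebra, by the tables of finitely many basic operations.

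If $f$ is $m$-ary and $\sigma\colon[m]\to[n]$, the \emph{minor} $f_\sigma$ is defined by $f_\sigma(\vect a)=f(\vect a\sigma)$, where $\vect a\sigma=(a_{\sigma(1)},\dots,a_{\sigma(m)})$.

\begin{definition}
For $f\in\mathcal F_{AB}^{(n)}$ and $d\geq1$, let
\[
G_d(f):=\{\,f_\rho\mid\rho\colon[n]\to[n],\ \card{\rho([n])}\leq d\,\}.
\]
A clone $C$ on $B$ is \emph{$d$-bounded over $A$} if $f\in C\,G_d(f)$ for every $f\in\mathcal F_{AB}$.
\end{definition}

The next lemma isolates an argument of Sparks~\cite[Theorem~2.1]{Sparks}.

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{bounded:agree} If $f\in\mathcal F_{AB}^{(n)}$, $Z\subseteq A^n$, and $\card A^{\card Z}\leq d$, then some member of $G_d(f)$ agrees with $f$ on $Z$.
\item\label{bounded:finite} If $C$ is $d$-bounded over $A$ for some $d$, then $\closys{\clJ_A,C}$ is finite.
\end{enumerate}
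\end{lemma}

\begin{proof}
\ref{bounded:agree} Call $i,j\in[n]$ equivalent if $a_i=a_j$ for all $\vect a\in Z$. There are at most $d$ classes. If $\rho$ sends each index to a fixed representative of its class, then $\vect a\rho=\vect a$ for all $\vect a\in Z$.

\ref{bounded:finite} The members of $G_d(f)$ are minors of $d$-ary minors of $f$. Hence every clonoid is generated by its $d$-ary part.
\end{proof}

An operation $t$ is a \emph{cube operation} if there is a matrix of variables $x$ and $y$, with a $y$ in every column, such that $t(\vect r)\approx x$ holds for every row $\vect r$. Cube operations are idempotent. Examples are \emph{Mal'cev operations}, with rows $(x,y,y)$ and $(y,y,x)$, and \emph{near-unanimity operations}, of arity at least $3$, whose rows are all tuples with exactly one $y$. Ternary near-unanimity operations are \emph{majority operations}. We use the Baker--Pixley theorem in its form for products of different factors.

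\begin{theorem}[{Baker, Pixley~\cite{BP}}]\label{thm:BP}
Let $Z$ be finite, and let $S\subseteq B^Z$ be closed under an $N$-ary operation that restricts to a near-unanimity operation on $\{\,s(z)\mid s\in S\,\}$ for every $z\in Z$. If $u\in B^Z$ agrees with some member of $S$ on each set of fewer than $N$ coordinates, then $u\in S$.
\end{theorem}

\section{Finite models as labelled posets}\label{sec:critical}

Throughout this section and the next, we fix a sentence
\[
\varphi=\forall x_1\dots\forall x_p\,\exists x_{p+1}\dots\exists x_r\,\psi
\]
with $\psi$ quantifier-free. By adding unused variables, we may assume that $p\geq1$, that $r\geq3$, and that $r$ is at least twice the arity of every relation symbol. Put $k:=2r$.

\subsection{The poset of types}

An \emph{assignment} in a structure $\fM$ with universe $M$ is a map $\alpha\colon I\to M$ with $I\subseteq[k]$. Its \emph{type} $\tp(\alpha)$ is the set of all atomic formulas, equalities included, in the variables $x_i$ ($i\in I$) that are true under $\alpha$. A type $\tau$ determines its \emph{domain} $I$, and it has a restriction $\tau|_{I'}$ to every $I'\subseteq I$.

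\begin{definition}
Let $Q$ be the set of all types of assignments in all structures of the signature of $\varphi$, ordered by letting $\tau'\leq\tau$ if $\tau'$ is a restriction of $\tau$, with a new greatest element $\top$ adjoined. Its least element $\bot$ is the empty type. Put $N:=2\card Q+1$.
\end{definition}

The poset $Q$ is finite and can be computed from $\varphi$.

\begin{lemma}\label{lem:NU}
There is a monotone $N$-ary near-unanimity operation $\nu$ on $Q$.
\end{lemma}

\begin{proof}
For $\vect q\in Q^N$, let $L(\vect q)$ and $U(\vect q)$ be the sets of elements of $Q$ that lie below, respectively above, at least $N-1$ entries of $\vect q$. Since $N>2\card Q$, some entry lies above all members of $L(\vect q)$ and below all members of $U(\vect q)$. If $U(\vect q)=\{\top\}$, put $\nu(\vect q):=\top$. Otherwise such an entry is a type, and we let $\nu(\vect q)$ be its restriction to the union $I(\vect q)$ of the domains of the members of $L(\vect q)$. In this case $\nu(\vect q)=\tau|_{I(\vect q)}$ for every type $\tau\in U(\vect q)$, so the choice of the entry does not matter.

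Suppose that $\vect q\leq\vect q'$ and $\nu(\vect q')\neq\top$. Then $L(\vect q)\subseteq L(\vect q')$, and there is a type $\tau\in U(\vect q')\subseteq U(\vect q)$. Hence $\nu(\vect q)=\tau|_{I(\vect q)}\leq\tau|_{I(\vect q')}=\nu(\vect q')$. Finally, if at least $N-1$ entries equal $q$, then $L(\vect q)=\down q$ and $U(\vect q)=\up q$, so $\nu(\vect q)=q$.
\end{proof}

\subsection{Critical labelled sets}

A \emph{labelled set} is a finite nonempty quasiordered set $(X,\preceq)$ with a monotone map $\lambda\colon X\to Q$. A \emph{homomorphism} of labelled sets is a monotone map that preserves labels. An element of $X$ is a \emph{point of sort $i$} if its label is a type with domain $\{i\}$. It is a \emph{block} if its label is a type with domain $[k]$ that contains, for each $i$, an equality $x_i=x_j$ with $j\neq i$. A \emph{transversal} is a nonempty set of at most $r$ points of pairwise distinct sorts.

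\begin{definition}\label{def:critical}
A labelled set is \emph{critical} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Every element is a point or a block. Every block lies above a point of each sort.
\item\label{C2} Let $T$ be a transversal with set of sorts $I$, and let $\pi\colon[k]\to I$ be a map that fixes $I$ pointwise and has no one-element fibre. Then $T$ lies below a block whose label contains $x_i=x_{\pi(i)}$ for all $i\in[k]$.
\item\label{C3} Every transversal with set of sorts $[p]$ lies below a block whose label makes $\psi$ true.
\item\label{C4} If $y$ and $y'$ are distinct elements with the same label, then there are sorts $i\neq j$, points $v\preceq y$ and $v'\preceq y'$ of sort $i$, a point $w$ of sort $j$, and blocks $t\succeq v,w$ and $t'\succeq v',w$ such that $x_i=x_j$ belongs to $\lambda(t)$ but not to $\lambda(t')$.
\end{enumerate}
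A labelled set is \emph{coherent} if $\lambda(t)|_I=\lambda(t')|_I$ whenever blocks $t$ and $t'$ lie above a common transversal with set of sorts $I$.
\end{definition}

Because $k=2r$, a map $\pi$ as in \ref{C2} always exists. Thus every transversal of a critical set lies below a block. In particular, a critical set contains two comparable elements with different labels.

Conditions \ref{C1}--\ref{C4} will be imposed by the operations of our algebra. Coherence will come from the domain of the functions, through the following observation.

\begin{lemma}\label{lem:coherent}
If a labelled set $Z$ has suprema, then every nonempty subset of $Z$, with the induced quasiorder and labels, is coherent.
\end{lemma}

\begin{proof}
Let $T$ be a transversal with set of sorts $I$ below blocks $t$ and $t'$, and let $z$ be a supremum of $T$ in $Z$. By monotonicity, $\lambda(z)$ is a common restriction of $\lambda(t)$ and $\lambda(t')$, and its domain includes $I$.
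\end{proof}

For a finite structure $\fM$, let $X(\fM)$ consist of the assignments with a one-element domain and of the assignments $[k]\to M$ that take no value exactly once. We order $X(\fM)$ by inclusion and label it by $\tp$.

\begin{proposition}\label{prop:models}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{models:crit} If $\fM$ is a finite model of $\varphi$, then $X(\fM)$ is critical.
\item\label{models:all} Every coherent critical set is isomorphic to $X(\fM)$ for a finite model $\fM$ of $\varphi$.
\item\label{models:hom} There is a homomorphism $X(\fM)\to X(\fM')$ if and only if $\fM$ embeds into $\fM'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{models:crit} Condition \ref{C1} is clear. A transversal amounts to an assignment $\alpha\colon I\to M$. For \ref{C2}, take the block $\alpha\circ\pi$. For \ref{C3}, extend $\alpha$ to $[r]$ so that $\psi$ holds, and put $\alpha(r+i):=\alpha(i)$ for $i\in[r]$. For \ref{C4}, choose $i$ with $y(i)\neq y'(i)$ and any $j\neq i$. Let $v$ and $v'$ be the restrictions of $y$ and $y'$ to $\{i\}$, let $w$ send $j$ to $y(i)$, and obtain $t$ and $t'$ from \ref{C2}.

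\ref{models:all} Let $X$ be coherent and critical. Every transversal $T$ has a well-defined type $\tp(T)$, namely the restriction to the sorts of $T$ of the label of any block above $T$. These types are compatible with passing to subsets.

We first construct the universe. For points $v$ and $w$ of distinct sorts $i$ and $j$, write $v\sim w$ if $x_i=x_j$ belongs to $\tp(\{v,w\})$. Then:
\begin{enumerate}[label=(\alph*)]
\item If $u$, $v$, $w$ have three distinct sorts and $u\sim v$, then $u\sim w$ if and only if $v\sim w$. This holds because $\{u,v,w\}$ is a transversal.
\item Every point is related to a point of each other sort. This follows from \ref{C2} with $\card I=1$, together with \ref{C1}.
\end{enumerate}
For $v$ and $v'$ of the same sort $i$, write $v\sim v'$ if $v\sim w\sim v'$ for some $w$ of another sort. In this situation:
\begin{enumerate}[label=(\alph*),start=3]
\item For every point $u$ not of sort $i$, we have $v\sim u$ if and only if $v'\sim u$.
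\end{enumerate}
Indeed, if $u$ and $w$ have distinct sorts, apply (a) twice. If they have the same sort, choose $w'\sim v$ of a third sort. Then $w'\sim v'$ by the case just treated, and we may replace $w$ by $w'$.

The relation $\sim$ is symmetric, and it is reflexive by (b). Suppose that $u\sim v\sim w$. Then $u\sim w$ follows from (a) if three sorts occur, and from (c) or the definition if two sorts occur. If only one sort occurs, choose $z$ of another sort with $u\sim z\sim v$; then $z\sim w$ by (c), so $u\sim w$. Thus $\sim$ is an equivalence relation. Let $M$ be the set of its classes. By (b), every class contains points of all sorts.

Let $R$ be a relation symbol of arity $a$. Given $a$ classes, choose representatives $v_1,\dots,v_a$, of sorts $i_1,\dots,i_a$, such that $T=\{v_1,\dots,v_a\}$ is a transversal; a point may be repeated in this list. Declare that $R$ holds of the classes if $R(x_{i_1},\dots,x_{i_a})\in\tp(T)$. Two choices with disjoint sets of sorts give the same answer: as $2a\leq r$, their union is a transversal, and its type equates the corresponding variables. Since $3a\leq k$, for any two choices there is a third one whose sorts are disjoint from those of both. We have therefore defined a structure $\fM$, and the type of each transversal is the type of the corresponding assignment in $\fM$.

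For $y\in X$, let
\[
h(y):=\{\,(i,v/{\sim})\mid\text{$v\preceq y$ is a point of sort $i$}\,\}.
\]
Let $t$ be a block and $i\in[k]$. Choose $j\neq i$ with $x_i=x_j$ in $\lambda(t)$, and a point $w\preceq t$ of sort $j$. All points of sort $i$ below $t$ are equivalent to $w$. Hence $h(t)$ is a map $[k]\to M$. A point $y$ of sort $i$ lies below a block and only has points of sort $i$ below it, so $h(y)=\{(i,y/{\sim})\}$. Since an atomic formula has at most $r$ variables, $\tp(h(y))=\lambda(y)$ for all $y\in X$. Thus $h$ is a homomorphism $X\to X(\fM)$.

It is injective by \ref{C4}. Its image contains all points by (b). A block $\alpha$ of $X(\fM)$ takes at most $r$ values, so $\alpha=\alpha|_I\circ\pi$ for some $I$ and $\pi$ as in \ref{C2}, and $\alpha$ is in the image as well. If $h(y)\subsetneq h(y')$, then $y$ is a point and $h(y)=h(v)$ for some point $v\preceq y'$; hence $y=v\preceq y'$. Therefore $h$ is an isomorphism. Condition \ref{C3} now shows that $\fM\models\varphi$.

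\ref{models:hom} An embedding $e$ induces the homomorphism $\alpha\mapsto e\circ\alpha$. Conversely, a homomorphism acts on the points of sort $i$ as a map $e_i\colon M\to M'$, and by monotonicity it sends a block $\alpha$ to $i\mapsto e_i(\alpha(i))$. The types of constant blocks are preserved, so all the $e_i$ equal a single map $e$. Every tuple of length at most $r$ extends to a block, so $e$ preserves and reflects equality and all relations.
\end{proof}

\subsection{Requirements}

We now put conditions \ref{C1}--\ref{C4} into a common form. A \emph{set term} is an expression built from variables $Y_1,Y_2,\dots$ and constants $[\Lambda]$, for $\Lambda\subseteq Q$, by means of $\cap$, $\cup$, $\up$, and $\down$. In a labelled set, $[\Lambda]$ stands for $\lambda^{-1}(\Lambda)$.

\begin{definition}
A \emph{requirement} is a tuple $(\ell_1,\dots,\ell_m;W)$, where $m\geq1$, $\ell_i\in Q$, and $W$ is a set term in $Y_1,\dots,Y_m$. A labelled set \emph{satisfies} it if $W(\{y_1\},\dots,\{y_m\})\neq\emptyset$ for all pairwise distinct $y_1,\dots,y_m$ with $\lambda(y_i)=\ell_i$.
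\end{definition}

\begin{lemma}\label{lem:requirements}
One can compute from $\varphi$ a finite set $\mathcal R$ of requirements such that a labelled set is critical if and only if it satisfies all members of $\mathcal R$.
\end{lemma}

\begin{proof}
Let $P_i$ be the constant for the points of sort $i$. Let $E_{ij}$ and $E'_{ij}$ be the constants for the blocks whose label does, respectively does not, contain $x_i=x_j$. For \ref{C1}, use $(\ell;[\emptyset])$ for each $\ell$ that is neither a point label nor a block label, and $(\ell;P_i\cap\down Y_1)$ for each block label $\ell$ and each $i$. Conditions \ref{C2} and \ref{C3} are finite conjunctions of requirements with terms $[\Lambda]\cap\up Y_1\cap\dots\cap\up Y_m$. For \ref{C4}, use $(\ell,\ell;W)$ for all $\ell\in Q$, where
\[
W=\bigcup_{i\neq j}\Bigl(P_j\cap\down\bigl(E_{ij}\cap\up(P_i\cap\down Y_1)\bigr)\cap\down\bigl(E'_{ij}\cap\up(P_i\cap\down Y_2)\bigr)\Bigr).\qedhere
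\]
\end{proof}

\section{The algebra $\mathbf B_\varphi$ and its subpowers}\label{sec:algebra}

Let $B:=Q\times\{0,1\}$. We call $q$ the \emph{label} $\lb(b)$ of $b=(q,\varepsilon)$, and we say that $b$ is \emph{flagged} if $\varepsilon=1$. A map $Z\to B$ is written as a pair $(q,Y)$, where $q\colon Z\to Q$ is its \emph{label part} and $Y\subseteq Z$ is the set on which it is flagged.

\begin{definition}\label{def:algebra}
The algebra $\mathbf B_\varphi$ has universe $B$ and the following operations.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} All unary constant operations.
\item\label{O2} The operation $(b_1,\dots,b_n)\mapsto(h(\lb(b_1),\dots,\lb(b_n)),0)$, for each monotone $h\colon Q^n\to Q$ with $n\leq N$.
\item\label{O3} The operation $(b_1,b_2)\mapsto(\top,g(b_1,b_2))$, for each $g\colon B^2\to\{0,1\}$.
\item\label{O4} The operation $\cut(b_1,b_2,b_3)$, whose value has label $\lb(b_1)$ and is flagged if and only if $b_2=(\lb(b_1),1)$ and $b_3$ is flagged.
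\item\label{O5} For each $(\ell_1,\dots,\ell_m;W)\in\mathcal R$, the operation described next.
\end{enumerate}
Let $W_1,\dots,W_e$ be the subterms of $W$ of the form $W_j=\up V_j$ or $W_j=\down V_j$. The operation has arguments $b_1,\dots,b_m$, $c_1,\dots,c_m$, $d_1,\dots,d_e$. These determine a truth value for each subterm of $W$:
\begin{itemize}
\item $Y_i$ is true if $c_i$ is flagged, and $[\Lambda]$ is true if $\lb(b_1)\in\Lambda$;
\item $\cap$ and $\cup$ are read as conjunction and disjunction;
\item $W_j=\up V_j$ is true if $\lb(d_j)=\top$, and $W_j=\down V_j$ is true if $\lb(d_j)\neq\top$.
\end{itemize}
In all other cases the subterm is false. The value of the operation has label $\lb(b_1)$, and it is flagged if and only if the following hold:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $W$ is false, and for each $j$, if $V_j$ is true then $W_j$ is true;
\item\label{B} at most one $c_i$ is flagged, and if $c_i$ is flagged then $\lb(b_1)=\ell_i$;
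\item\label{C} for each $i$, if $c_i$ is not flagged then $b_i=(\lb(b_1),1)$.
\end{enumerate}
We denote the clone of term operations of $\mathbf B_\varphi$ by $C_\varphi$.
\end{definition}

Informally, the $c_i$ mark elements $y_i$ at which a labelled set $X$ violates the requirement, and the $d_j$ certify the violation. The operation then merges maps flagged on the sets $X\setminus\{y_i\}$ into a map flagged on $X$. Note that for every operation, the label of the value is a monotone function of the labels of the arguments.

\begin{lemma}\label{lem:invariant}
If $X$ is critical with labelling $\lambda$, then
\[
R_X:=\{\,(q,Y)\in B^X\mid\text{$q$ is monotone}\,\}\setminus\{(\lambda,X)\}
\]
is a subuniverse of $\mathbf B_\varphi^X$.
\end{lemma}

\begin{proof}
Monotonicity of label parts is preserved, so we must show that no operation produces $(\lambda,X)$ from members of $R_X$. The results of \ref{O1} and \ref{O3} have constant label part, whereas $\lambda$ is not constant. The results of \ref{O2} are nowhere flagged. If $\cut$ returns $(\lambda,X)$, then its second argument is $(\lambda,X)$.

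Suppose that the operation for $(\ell_1,\dots,\ell_m;W)$ returns $(\lambda,X)$ on arguments $b_i,c_i,d_j\in R_X$. Then $b_1$ has label part $\lambda$, and \ref{A}--\ref{C} hold at every element of $X$. Since $b_i\neq(\lambda,X)$, condition \ref{C} shows that $c_i$ is flagged at some $y_i\in X$. By \ref{B}, the $y_i$ are distinct and $\lambda(y_i)=\ell_i$.

We claim that each subterm of $W$ is true at every element of its value at $(\{y_1\},\dots,\{y_m\})$. This is proved by induction, and only the subterms $W_j$ need comment. The label part of $d_j$ is monotone, so the set where $W_j$ is true is an upset if $W_j=\up V_j$ and a downset if $W_j=\down V_j$. By \ref{A} and the induction hypothesis, this set includes the value of $V_j$, hence also that of $W_j$. This proves the claim. As $W$ is false everywhere, its value is empty. This contradicts the criticality of $X$.
\end{proof}

For $S\subseteq B^Z$, define a quasiorder $\preceq_S$ and an equivalence relation $\equiv_S$ on $Z$ by
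\begin{align*}
z\preceq_S z'&\iff\lb(s(z))\leq\lb(s(z'))\text{ for all }s\in S,\\
z\equiv_S z'&\iff s(z)=s(z')\text{ for all }s\in S.
\end{align*}

\begin{lemma}\label{lem:interpolation}
Let $Z$ be finite, and let $S$ be a nonempty subuniverse of $\mathbf B_\varphi^Z$ such that $(Z,\preceq_S)$ has suprema. Let $u=(q,Y)\in B^Z$, where $q$ is monotone with respect to $\preceq_S$ and $Y$ is a union of $\equiv_S$-classes. Regard the nonempty subsets of $Z$ as labelled by $q$. If $u$ agrees with some member of $S$ on each critical subset of $Y$, then $u\in S$.
\end{lemma}

\begin{proof}
Both $u$ and the members of $S$ are constant on $\equiv_S$-classes. Restricting to a set of representatives preserves the hypotheses, so we may assume that $\equiv_S$ is equality. By \ref{O3}, the sets $V$ with $(\top,V)\in S$ form a Boolean algebra that separates the elements of $Z$. Hence $(\top,V)\in S$ for all $V\subseteq Z$.

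Let $S_0:=\{\,q'\mid(q',\emptyset)\in S\,\}$. It is closed under all monotone operations on $Q$ of arity at most $N$. For $U\subseteq Z$, let $\chi_U$ be $\top$ on $U$ and $\bot$ elsewhere. The sets $U$ with $\chi_U\in S_0$ include $\emptyset$ and $Z$ and are closed under union and intersection. If $z\not\preceq_S z'$, as witnessed by $s\in S$, then one of these sets contains $z$ but not $z'$: apply to $s$ the unary operation \ref{O2} that sends the labels in $\up\lb(s(z))$ to $\top$ and the others to $\bot$. Consequently $\chi_U\in S_0$ for every upset $U$.

Next we show that $q\in S_0$. Let $z_1,\dots,z_n\in Z$ with $n<N$. For $\vect y\in Q^n$, put $V(\vect y):=\{\,z_i\mid y_i=\top\,\}$ and
\[
h(\vect y):=\begin{cases}
\bot&\text{if $V(\vect y)=\emptyset$,}\\
\top&\text{if $V(\vect y)$ has no upper bound,}\\
q(\sup V(\vect y))&\text{otherwise.}
\end{cases}
\]
Then $h$ is monotone, and $h(\chi_{\up z_1},\dots,\chi_{\up z_n})\in S_0$ agrees with $q$ at $z_1,\dots,z_n$. Lemma~\ref{lem:NU} and Theorem~\ref{thm:BP} give $q\in S_0$.

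We finish by proving that $(q,X)\in S$ for all $X\subseteq Y$, by induction on $\card X$. The case $X=\emptyset$ has just been treated. For nonempty $X$ it suffices to find $s\in S$ that agrees with $u$ on $X$, because then
\[
(q,X)=\cut\bigl((q,\emptyset),s,(\top,X)\bigr).
\]
If $X$ is critical, such an $s$ exists by assumption. Otherwise $X$ violates some $(\ell_1,\dots,\ell_m;W)\in\mathcal R$ at distinct elements $y_1,\dots,y_m$. Evaluate the subterms of $W$ in $X$ at $(\{y_1\},\dots,\{y_m\})$. Every upset of $X$ is the trace of an upset of $Z$. We can therefore choose upsets $U_j$ of $Z$ such that the value of $W_j$ is $X\cap U_j$ if $W_j=\up V_j$, and $X\setminus U_j$ if $W_j=\down V_j$. Apply the operation \ref{O5} to
\[
b_i:=(q,X\setminus\{y_i\}),\qquad c_i:=(\top,\{y_i\}),\qquad d_j:=(\chi_{U_j},\emptyset),
\]
all of which belong to $S$. At each $y\in X$, a subterm is true exactly when $y$ belongs to its value. Hence \ref{A}--\ref{C} hold throughout $X$, and the result agrees with $u$ on $X$.
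\end{proof}

\section{Main result: clonoids with target clone $C_\varphi$}\label{sec:main}

\subsection{The clonoid lattice}

We write $\oplus$ for the ordinal sum of posets, $\sqcup$ for their disjoint union, and $\mathbf n$ for the $n$-element chain.

\begin{theorem}\label{thm:main}
From a $\forall\exists$-sentence $\varphi$ one can compute a finite algebra whose clone $C_\varphi$ contains all constant operations and has the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{main:M} $\closys{\clM,C_\varphi}\cong\mathbf 3\oplus\bigl(\Id(\Mod(\varphi))\sqcup\Id(\Mod(\varphi))\bigr)\oplus\mathbf 1$.
\item\label{main:J} If $\Mod(\varphi)$ is finite, then $C_\varphi$ is $d$-bounded over $\{0,1\}$ for some $d$, and so $\closys{\clJ,C_\varphi}$ is finite.
\end{enumerate}
\end{theorem}

For part \ref{main:J} we need a special property of two-element source sets.

\begin{lemma}\label{lem:cube}
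Let $\preceq$ be a quasiorder on $\{0,1\}^n$ such that $\vect a\preceq\vect b$ implies $\vect a\sigma\preceq\vect b\sigma$ for all $\sigma\colon[n]\to[n]$. Then $\preceq$ has suprema.
\end{lemma}

\begin{proof}
Call the words $a_ib_i$ the \emph{columns} of a pair $(\vect a,\vect b)$. By assumption, a pair is related whenever all its columns occur in a single related pair.

Suppose first that some related pair has three distinct columns. If these are $01$, $10$, and $cc$, then $\vect a\preceq(c,\dots,c)\preceq\vect b$ for all $\vect a$ and $\vect b$, so $\preceq$ is the full relation. If they are $00$, $11$, and $01$, then $\preceq$ includes the product order $\leq$. If this inclusion is proper, a related pair has the column $10$; then $\vect 1\preceq\vect 0$, and $\preceq$ is full. The case $00$, $11$, $10$ is symmetric. So $\preceq$ is $\leq$, $\geq$, or full, and it has suprema.

Suppose now that no related pair has three distinct columns. Two related nonconstant tuples are then equal or complementary, and in either case they are equivalent. Assume that $\vect a_1$ and $\vect a_2$ have an upper bound but no least one. Then they are incomparable and have two incomparable minimal upper bounds $\vect b_1$ and $\vect b_2$, and no $\vect a_i$ is equivalent to any $\vect b_j$. Each of the four pairs $(\vect a_i,\vect b_j)$ therefore contains a constant tuple, so both $\vect a_i$ or both $\vect b_j$ are constant. Hence $\vect 0$ and $\vect 1$ are incomparable. But the related pair $(\vect a_1,\vect b_1)$ has a column $01$ or $10$, which makes them comparable, a contradiction.
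\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the algebra $\mathbf B_\varphi$ of Definition~\ref{def:algebra}, and $A=\{0,1\}$.

\ref{main:M} Let $f\in\mathcal F_{AB}^{(n)}$ have monotone label part. Say that $\fM\in\Mod(\varphi)$ \emph{occurs} in $f$ if $f\circ h=(\tp,X(\fM))$ for some monotone $h\colon X(\fM)\to\{0,1\}^n$. For $\Theta\in\Id(\Mod(\varphi))$, let $K_\Theta$ be the class of all functions with monotone label part in which only members of $\Theta$ occur. The last condition says that $f\circ h\in R_{X(\fM)}$ for all models $\fM\notin\Theta$ and all monotone $h$. Hence $K_\Theta$ is an $(\clM,C_\varphi)$-clonoid by Proposition~\ref{prop:models}\ref{models:crit} and Lemma~\ref{lem:invariant}.

For $\fM\in\Mod(\varphi)$, identify the power set of $[k]\times M$ with a power of $\{0,1\}$, and define $f_\fM$ on it as follows. An assignment is labelled by its type, every other subset is labelled by $\top$, and the flagged set is $X(\fM)$. The label part is monotone. By Proposition~\ref{prop:models}\ref{models:hom}, the models that occur in $f_\fM$ are those that embed into $\fM$. Thus $f_\fM\in K_\Theta$ if and only if $\fM\in\Theta$, and $\Theta\mapsto K_\Theta$ is an order embedding.

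Negating all arguments turns $K_\Theta$ into a clonoid $K_\Theta^{\mathrm n}$ of functions with antitone label part, because $\clM$ is closed under duals. Each $K_\Theta$ contains all nowhere flagged functions with monotone label part, so it is incomparable with each $K_{\Theta'}^{\mathrm n}$. Strictly below all these classes lies a chain of three clonoids: the empty class, the constant functions, and the functions with constant label part. Strictly above them lies $\mathcal F_{AB}$. It remains to show that there are no other clonoids.

Let $K$ be a nonempty $(\clM,C_\varphi)$-clonoid, and let $S=K^{(n)}$. The relations $\preceq_S$ and $\equiv_S$ are the $n$-th powers of the corresponding relations $\preceq$ and $\equiv$ of $K^{(1)}$. One inclusion follows by composing members of $K^{(1)}$ with projections. For the other, change one coordinate at a time, and note that fixing all arguments but one in a member of $K$ gives a member of $K^{(1)}$. Now $\preceq$ is equality, $\leq$, $\geq$, or the full relation on $\{0,1\}$, so $\preceq_S$ has suprema. Moreover, $\equiv$ is equality unless $\preceq$ is full.

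If $\preceq$ is equality or full, comparable tuples have equal labels under any monotone labelling, so there are no critical subsets. By Lemma~\ref{lem:interpolation}, $K$ is then $\mathcal F_{AB}$, the class of functions with constant label part, or the class of constant functions.

Suppose that $\preceq$ is $\leq$. Let $\Theta$ be the set of models that occur in members of $K$. It is an ideal by Proposition~\ref{prop:models}\ref{models:hom}, and $K\subseteq K_\Theta$. Let $f=(q,Y)\in K_\Theta^{(n)}$, and let $X\subseteq Y$ be critical. By Lemma~\ref{lem:coherent} and Proposition~\ref{prop:models}\ref{models:all}, $X\cong X(\fM)$ for a model $\fM$. This model occurs in $f$, so it belongs to $\Theta$. Hence there are $g\in K^{(m)}$ and a monotone $h\colon X\to\{0,1\}^m$ with $g\circ h=f|_X$. The coordinates of $h$ extend to monotone Boolean functions $h_1,\dots,h_m$, and $g(h_1,\dots,h_m)\in K^{(n)}$ agrees with $f$ on $X$. By Lemma~\ref{lem:interpolation}, $f\in K$. Thus $K=K_\Theta$. If $\preceq$ is $\geq$, then $K=K_\Theta^{\mathrm n}$ for some $\Theta$, by symmetry.

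\ref{main:J} Choose $e\geq2$ with $\card{X(\fM)}\leq e$ for all $\fM\in\Mod(\varphi)$, and put $d:=2^e$. Let $f\in\mathcal F_{AB}^{(n)}$ and $S:=C_\varphi\,G_d(f)$. The set $G_d(f)$, and hence $S$, is closed under $g\mapsto g_\sigma$ for all $\sigma\colon[n]\to[n]$. So $\preceq_S$ has suprema by Lemma~\ref{lem:cube}. By Lemma~\ref{lem:bounded}\ref{bounded:agree}, $f$ agrees with a member of $S$ on any set of at most $e$ tuples. In particular, its label part is monotone with respect to $\preceq_S$, and $f$ is constant on $\equiv_S$-classes. Every critical subset has at most $e$ elements by Lemma~\ref{lem:coherent} and Proposition~\ref{prop:models}\ref{models:all}. Lemma~\ref{lem:interpolation} yields $f\in S$, and Lemma~\ref{lem:bounded}\ref{bounded:finite} completes the proof.
\end{proof}

\subsection{The complexity of the cardinality problem}

\begin{theorem}\label{thm:complete}
For clones $C_1$ and $C_2$ given by finite algebras, the problem whether $\closys{C_1,C_2}$ is finite is $\Sigma^0_2$-complete, and the problem whether it is countable is $\Pi^1_1$-complete. Both statements remain true when the source clone is fixed to be $\clM$.
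\end{theorem}

Completeness refers to many-one reductions. We first provide suitable sentences. Recall that a poset is \emph{well partially ordered} if it has neither an infinite antichain nor an infinite descending chain.

\begin{lemma}\label{lem:sentences}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{sent:re} From an index of a recursively enumerable set $H\subseteq\IN$ one can compute a $\forall\exists$-sentence $\varphi$ such that $\Mod(\varphi)$ is an antichain of cardinality $\card H$.
\item\label{sent:wo} From an index of a recursive strict linear order $\lhd$ on $\IN$ one can compute a $\forall\exists$-sentence $\varphi$ such that $\Mod(\varphi)$ is infinite, is well partially ordered if $\lhd$ is a well-order, and has an infinite antichain otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
All our axioms will be universal closures of Boolean combinations of existential formulas, so their conjunction is equivalent to a $\forall\exists$-sentence.

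Let $\fN$ be the set $\IN$ with its order and with relations $\mathrm{Zero}$, $\mathrm{Suc}$, $\mathrm{Add}$, $\mathrm{Mul}$ for zero and the graphs of successor, addition, and multiplication. Let $\fN_n$ be its induced substructure on $\{0,\dots,n\}$. The $\fN_n$ are, up to isomorphism, the finite linear orders that satisfy
\begin{align*}
\mathrm{Zero}(x)&\leftrightarrow\neg\exists y\,(y<x),\\
\mathrm{Suc}(x,y)&\leftrightarrow x<y\wedge\neg\exists z\,(x<z\wedge z<y),\\
\mathrm{Add}(x,y,z)&\leftrightarrow(\mathrm{Zero}(y)\wedge z=x)\\
&\qquad\vee\exists y'z'\,(\mathrm{Suc}(y',y)\wedge\mathrm{Add}(x,y',z')\wedge\mathrm{Suc}(z',z)),\\
\mathrm{Mul}(x,y,z)&\leftrightarrow(\mathrm{Zero}(y)\wedge\mathrm{Zero}(z))\\
&\qquad\vee\exists y'z'\,(\mathrm{Suc}(y',y)\wedge\mathrm{Mul}(x,y',z')\wedge\mathrm{Add}(z',x,z)).
\end{align*}
The only embeddings between the $\fN_n$ are the inclusions. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Matiyasevich}, every recursively enumerable relation is defined in $\fN$ by an existential formula, which can be computed from an index. An existential formula true of a tuple in $\fN_n$ remains true in all longer segments and in $\fN$. If it is true in $\fN$, it is true in some $\fN_n$.

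\ref{sent:re} Let $\theta(x)$ be an existential definition of $H$. Add unary symbols $L$ and $P$, with axioms saying that $L$ holds exactly of the last element and $P$ of exactly one element. Let $\theta'$ be $\theta$ with its quantifiers restricted to the complement of $L$, and add the axiom
\[
P(x)\rightarrow\theta(x)\wedge(L(x)\vee\neg\theta'(x)).
\]
A finite model is given by an element $x\in H$, marked by $P$, and the least $n\geq x$ with $\fN_n\models\theta(x)$. An embedding between such models is an inclusion that preserves $L$ and $P$, so it is the identity.

\ref{sent:wo} Let $\theta(i,j)$ be an existential definition of $i\lhd j$. Use a unary symbol to divide the elements into \emph{numbers} and \emph{tags}. Require that there is a number, that the arithmetical relations hold only among numbers, and that the numbers satisfy the above axioms for the $\fN_n$. Add a binary symbol $E$, required to be the graph of an injective map from the tags to the numbers, and write $D(j)$ for $\exists t\,E(t,j)$. The last axiom is
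\[
i<j\wedge D(j)\rightarrow\theta(j,i)\vee(\theta(i,j)\wedge D(i)).
\]
A finite model is determined by its largest number $n$ and the set $D$ of tagged numbers. The model $(n,D)$ embeds into $(n',D')$ if and only if $n\leq n'$ and $D\subseteq D'$.

Write $i\sqsubseteq j$ if $i=j$, or if $i<j$ and $i\lhd j$. By the last axiom, $D$ is always a finite ideal of $(\IN,\sqsubseteq)$. Conversely, each finite ideal $D$ gives a model $(n,D)$ for all sufficiently large $n$. In particular, $\Mod(\varphi)$ is infinite.

If $\lhd$ is a well-order, then $\sqsubseteq$ is an intersection of two well-orders and hence a well partial order. By Higman's lemma~\cite{Higman}, its finite ideals are well partially ordered by inclusion. So is their product with $(\IN,\leq)$, and therefore so is $\Mod(\varphi)$. If $\lhd$ is not a well-order, there are numbers $j_0<j_1<\cdots$ with $j_0\rhd j_1\rhd\cdots$. They generate pairwise incomparable finite ideals, which give an infinite antichain in $\Mod(\varphi)$.
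\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We begin with the upper bounds. For a finite set $F$ of functions, the $n$-ary part of $C_2(FC_1)$ is computable. The lattice $\closys{C_1,C_2}$ is finite if and only if there is a $d$ such that, for every $f$, the clonoid generated by $f$ is generated by its members of arity at most $d$. Indeed, this condition implies that every clonoid is determined by its members of arity at most $d$. Conversely, if there are finitely many clonoids, each is finitely generated, and a common $d$ exists. The condition is $\Sigma^0_2$.

Under an effective enumeration of $\mathcal F_{AB}$, the clonoids are the infinite branches of a binary tree that is recursive uniformly in the input. By the Cantor--Bendixson theorem, there are uncountably many branches, and then continuum many, exactly when the tree has a nonempty perfect subtree. This is a $\Sigma^1_1$ condition.

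For the lower bounds we use two classical facts~\cite[Chapters~14 and~16]{Rogers}. First, finiteness of a recursively enumerable set is $\Sigma^0_2$-complete. Second, for every $\Pi^1_1$ set one can compute from each number an index of a recursive linear order on $\IN$ that is a well-order if and only if the number belongs to the set.

For $\varphi$ as in Lemma~\ref{lem:sentences}\ref{sent:re}, Theorem~\ref{thm:main}\ref{main:M} gives $\card{\closys{\clM,C_\varphi}}=4+2\cdot2^{\card H}$. This is finite if and only if $H$ is finite.

Now take $\varphi$ as in Lemma~\ref{lem:sentences}\ref{sent:wo}. An ideal of a well partially ordered set is determined by the finitely many minimal elements of its complement, whereas an infinite antichain yields continuum many ideals. Hence $\closys{\clM,C_\varphi}$ is countably infinite if $\lhd$ is a well-order and has the cardinality of the continuum otherwise.
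\end{proof}

\section{Clonoids with source clone $\clJ_A$}\label{sec:JA}

We return to the setting of Theorem~\ref{thm:Sparks}. Throughout this section $\{0,1\}\subseteq A$.

\subsection{The trichotomy for large source sets}

\begin{theorem}\label{thm:trichotomy}
Let $C$ be a clone on a finite set $B$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{tri:fin} If $C$ contains a near-unanimity operation, then $\closys{\clJ_A,C}$ is finite.
\item\label{tri:count} If $C$ contains a cube operation but no near-unanimity operation, then $\closys{\clJ_A,C}$ is countably infinite.
\item\label{tri:cont} If $C$ contains no cube operation and $\card A\geq\card B$, then $\closys{\clJ_A,C}$ has the cardinality of the continuum.
\end{enumerate}
\end{theorem}

Part \ref{tri:fin} and the countability in \ref{tri:count} are due to Sparks~\cite[Theorems~2.1 and~3.1]{Sparks}, the latter being based on~\cite{AM}. For the rest we adapt two of her constructions: the chain given by polynomial degree, and the functions supported on unit vectors. In \ref{tri:cont}, idempotence is forced by listing all elements of $B$, as in~\cite{KZ}.

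\begin{proof}
\ref{tri:count} We need infinitely many clonoids. A variety with a cube term is congruence modular, and if it is congruence distributive, then it has a near-unanimity term~\cite[Theorems~2.12, 4.2, and~4.4]{BIMMVW}. So the variety generated by $\mathbf B=(B;C)$ is congruence modular but not congruence distributive. By J\'onsson's theorem, its free algebra $\mathbf F$ on three generators has a nondistributive congruence lattice. This algebra is a subalgebra of some $\mathbf B^m$; let $\eta_1,\dots,\eta_m$ be the kernels of the projections.

We use three facts about congruence modular varieties~\cite[Chapters~4 and~5]{FM}. The commutator distributes over joins. An interval projective to an abelian interval is abelian. Finally, the classes of an abelian congruence carry abelian group structures such that every term operation restricts, on each product of classes, to a group homomorphism plus a constant.

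By the first fact, $[\alpha,\beta]<\alpha\wedge\beta$ for some congruences of $\mathbf F$, so there is an abelian prime interval. By the Jordan--H\"older theorem for modular lattices, it is projective to a prime interval lying within one of the steps of the chain
\[
0=\eta_1\wedge\dots\wedge\eta_m\leq\dots\leq\eta_1\wedge\eta_2\leq\eta_1\leq1.
\]
Each step transposes to an interval above some $\eta_i$. Therefore some quotient $\mathbf E$ of a subalgebra of $\mathbf B$ has a nonzero abelian congruence $\mu$.

For $d\geq1$, let $K_d$ consist of all $f\colon A^n\to E$ that map $\{0,1\}^n$ into a single $\mu$-class and have there the form
\[
f(\vect a)=\sum_{I\subseteq[n],\ \card I\leq d}\Bigl(\prod_{i\in I}a_i\Bigr)c_I,
\]
with coefficients $c_I$ in the group on that class. The class $K_d$ is closed under minors and, by the third fact, under the operations of $\mathbf E$. Multilinear representations are unique. So for a nonzero element $c$ of one of the groups, a function that equals $a_1\cdots a_{d+1}c$ on $\{0,1\}^{d+1}$ lies in $K_{d+1}\setminus K_d$. The preimages of the $K_d$ under the quotient map are distinct $(\clJ_A,C)$-clonoids.

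\ref{tri:cont} The idempotent members of $C$ form a clone without a cube operation. By the theorem of Markovi\'c, Mar\'oti, and McKenzie on cube term blockers~\cite{MMM}, there are sets $\emptyset\neq V\subsetneq D\subseteq B$ such that all these operations preserve $T_n:=D^n\setminus(D\setminus V)^n$ for every $n$. Choose $b_0\in V$, $b_1\in D\setminus V$, and a surjection $\pi\colon A\to B$ with $\pi(0)=b_0$ and $\pi(1)=b_1$. For $n\geq2$, let $f_n\colon A^n\to B$ take the value $\pi(a)$ at $(a,\dots,a)$, the value $b_1$ at the unit vectors $\vect e_1,\dots,\vect e_n$, and the value $b_0$ elsewhere.

Suppose that $f_n=t(g_1,\dots,g_s)$, where $t\in C$ and each $g_j$ is a minor of some $f_m$ with $m\neq n$. Evaluation at constant tuples shows that $t$ is idempotent. If $g_j=(f_m)_\sigma$, then the $\vect e_i\sigma$ are the characteristic tuples of the fibres of $\sigma$, and $g_j(\vect e_i)\in\{b_0,b_1\}$. If all these values were $b_1$, no fibre would be empty. Then no fibre would be all of $[m]$, so all would be singletons, and $m=n$. Hence $(g_j(\vect e_1),\dots,g_j(\vect e_n))\in T_n$ for every $j$. Applying $t$ gives $(b_1,\dots,b_1)\in T_n$, a contradiction. Thus distinct subsets of $\{\,f_n\mid n\geq2\,\}$ generate distinct clonoids.
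\end{proof}

By~\cite{Maroti09,KZ}, it is therefore decidable whether $\closys{\clJ_A,C}$ is finite, countably infinite, or uncountable, provided that $\card A\geq\card B$.

\subsection{A three-element counterexample}

Given $f\in\mathcal F_{AB}^{(n)}$ and $d\geq\card A^2$, call $(g(\vect a))_{g\in G_d(f)}$ the \emph{row} of $\vect a\in A^n$. We will use three observations.
\begin{itemize}
\item On any two tuples, $f$ agrees with a member of $G_d(f)$, by Lemma~\ref{lem:bounded}\ref{bounded:agree}. In particular, $f(\vect a)$ is determined by the row of $\vect a$.
\item If $c$ and $c'$ are entries of $\vect a$, possibly equal, then the row of $\vect a$ contains every value that $f$ takes on $\{c,c'\}^n$.
\item If $\vect a$ is constant, then all entries of its row equal $f(\vect a)$.
\end{itemize}

\begin{proposition}\label{prop:three}
There is a clone $C$ on $\{0,1,2\}$ without a cube operation such that $\closys{\clJ,C}$ is finite.
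\end{proposition}

\begin{proof}
Let $C$ consist of the operations that preserve $\{0,1\}$ and $\{0,2\}$ and either restrict to the same projection on both sets or restrict to the constant $0$ on one of them. A composite $t(g_1,\dots,g_s)$ of such operations agrees with some $g_j$ on both sets or is constantly $0$ on one of them, so $C$ is a clone. Its idempotent members are projections on $\{0,1\}$, so none is a cube operation.

We show that $C$ is $4$-bounded over $\{0,1\}$, which suffices by Lemma~\ref{lem:bounded}\ref{bounded:finite}. Suppose that $f$ takes its values in $\{0,i\}$, where $i\in\{1,2\}$. Since $C$ contains an operation that is a majority operation on $\{0,i\}$ and $0$ elsewhere, Theorem~\ref{thm:BP} gives $f\in C\,G_4(f)$. If instead $f$ takes both values $1$ and $2$, then both appear in the row of every nonconstant tuple. Let $t$ send the row of each nonconstant $\vect a$ to $f(\vect a)$ and act as the first projection elsewhere. Then $t\in C$, and applying $t$ to the members of $G_4(f)$ gives $f$.
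\end{proof}

\subsection{Undecidability for every source set}

\begin{theorem}\label{thm:JA}
Fix a finite set $A$ with $\card A\geq2$. For a clone $C$ given by a finite algebra, the problem whether $\closys{\clJ_A,C}$ is finite is $\Sigma^0_2$-complete. The problems whether it is countably infinite and whether it has the cardinality of the continuum are undecidable.
\end{theorem}

The proof passes from two-element source sets to larger ones by the next lemma.

\begin{lemma}\label{lem:guards}
From a finite algebra $\mathbf B$ whose clone $C$ contains all constant operations, one can compute a finite algebra with clone $\widehat C$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{guards:many} $\card{\closys{\clJ_A,\widehat C}}\geq\card{\closys{\clJ,C}}$;
\item\label{guards:few} if $C$ is $d$-bounded over $\{0,1\}$ for some $d$, then $\closys{\clJ_A,\widehat C}$ is finite.
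\end{enumerate}
\end{lemma}

\begin{proof}
For each $a\in A':=A\setminus\{0,1\}$, take a new two-element chain $\{0_a<1_a\}$, called a \emph{guard}. Let $\widehat B$ be the disjoint union of $B$ and the guards, and call these sets its \emph{parts}. Consider an operation $t$ on $\widehat B$ that preserves every part. We say that $t$ is \emph{degenerate} if it is constantly $0_a$ on some guard $\{0_a,1_a\}$. We say that $t$ is \emph{regular} if $t|_B\in C$ and the inequality $t(\vect x)\leq x_i$ holds on every guard for each $i$ such that $t|_B$ depends on its $i$-th argument.

The operations that are degenerate or regular form a clone. Indeed, projections are regular, and $t(g_1,\dots,g_s)$ is degenerate if $t$ is. Suppose that $t$ is regular, and consider the $g_i$ in the positions on which $t|_B$ depends. If one of them is degenerate, so is the composite. Otherwise they are all regular, and the restriction of the composite to $B$ lies in $C$. If this restriction depends on $x_j$, then so does one of these $g_i|_B$, and $t(g_1,\dots,g_s)\leq g_i\leq x_j$ on the guards. So the composite is regular.

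As basic operations we take all members of this clone whose arity is at most $5$ or at most the largest arity of a basic operation of $\mathbf B$. They can be listed effectively. Let $\widehat C$ be the clone that they generate.

\ref{guards:many} For a $(\clJ,C)$-clonoid $K$, let $F$ be the class of all $f\colon A^n\to\widehat B$ whose restriction to $\{0,1\}^n$ belongs to $K$ and that satisfy $f(a,\dots,a)=1_a$ for all $a\in A'$. It is closed under minors, so $\widehat CF$ is a clonoid. If a composite $t(g_1,\dots,g_s)$ with $t\in\widehat C$ and $g_i\in F$ takes the value $1_a$ at $(a,\dots,a)$ for all $a\in A'$, then $t$ is not degenerate. Hence $t|_B\in C$, and the composite lies in $F$. Thus $\widehat CF$ determines $F$, and $F$ determines $K$.

\ref{guards:few} We may assume that $d\geq\card A^2$, and we show that $\widehat C$ is $d$-bounded over $A$. Let $f\colon A^n\to\widehat B$, $G:=G_d(f)$, and $S:=\widehat CG$. Put $\delta(a):=f(a,\dots,a)$. Let $Z$ be the set of tuples whose row lies within a single part. For $\vect a\in Z$, this part contains every $\delta(a_i)$. We first find a member of $S$ that agrees with $f$ on $Z$.

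Case 1: The image of $\delta$ misses some guard $\{0_a,1_a\}$. Then no row lies within this guard. Take a ternary operation that is constantly $0_a$ on it and a majority operation on every other part. It is degenerate, and Theorem~\ref{thm:BP} applies to the closure of $G|_Z$ under it.

Case 2: At most one $a\in A$ has $\delta(a)\in B$. Then at most one tuple, a constant one, has its row within $B$. Let $b$ be the common entry of this row, or any element of $B$ if there is no such row. Take a ternary operation that is constantly $b$ on $B$ and a majority operation on every guard. It is regular, and Theorem~\ref{thm:BP} applies to the closure of $G|_Z$ under it.

Case 3: Neither of the above. There are $\card A-2$ guards, so $\delta$ maps exactly one element into each guard and exactly two elements $c$ and $c'$ into $B$. Hence every nonconstant tuple in $Z$ belongs to $\{c,c'\}^n$. If $Z$ has no nonconstant tuple, every member of $G$ agrees with $f$ on $Z$. Otherwise the row of such a tuple shows that $f$ maps $\{c,c'\}^n$ into $B$. By the assumption on $C$, there are $t\in C$ and $g_1,\dots,g_m\in G$ with $f=t(g_1,\dots,g_m)$ on $\{c,c'\}^n$. Each basic operation of $\mathbf B$ has a regular extension that takes the minimum on each guard. So $t$ has an extension $\widehat t\in\widehat C$ that is idempotent on the guards, and $\widehat t(g_1,\dots,g_m)$ agrees with $f$ on $Z$.

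Now suppose that $s\in S$ agrees with $f$ on $Z$ but not at some tuple $\vect a$. Since $\vect a\notin Z$, there are $g,g'\in G$ whose values at $\vect a$ lie in different parts. Let $V$ be the set of all tuples at which the values of $g$ and $g'$ lie in different parts. Fix a majority operation $\mu$ on $\widehat B$, and define
\[
w(y_1,\dots,y_5):=\begin{cases}
y_3&\text{if $y_1$ and $y_2$ lie in the same part,}\\
\mu(y_3,y_4,y_5)&\text{otherwise.}
\end{cases}
\]
This operation is regular, so $w\in\widehat C$. Putting $g$ and $g'$ in its first two positions shows that $S|_V$ is closed under $\mu$. By Theorem~\ref{thm:BP}, some $s'\in S$ agrees with $f$ on $V$. Then $w(g,g',s,s',s')\in S$ agrees with $f$ wherever $s$ does, and also at $\vect a$. Repeating this step gives $f\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JA}]
Finiteness is $\Sigma^0_2$ by Theorem~\ref{thm:complete}. Given a recursively enumerable set $H$, take $\varphi$ from Lemma~\ref{lem:sentences}\ref{sent:re} and apply Lemma~\ref{lem:guards} to $\mathbf B_\varphi$. If $H$ is finite, then $\closys{\clJ_A,\widehat C}$ is finite by Theorem~\ref{thm:main}\ref{main:J}. If $H$ is infinite, it has the cardinality of the continuum by Theorem~\ref{thm:main}\ref{main:M}, since $\closys{\clM,C_\varphi}\subseteq\closys{\clJ,C_\varphi}$. This settles two of the three problems.

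For the remaining one, let $L$ be the Boolean clone generated by $x+y+z$. Consider the clone of all operations on $\widehat B\times\{0,1\}$ that act as a member of $\widehat C$ in the first coordinate and as a member of $L$ in the second. It is generated by the generators of the two clones, each paired with a projection, together with the operation $((x,y),(x',y'))\mapsto(x,y')$. Because of this last operation, its nonempty clonoids with source $\clJ_A$ correspond to the pairs of a nonempty $(\clJ_A,\widehat C)$-clonoid and a nonempty $(\clJ_A,L)$-clonoid. By Theorem~\ref{thm:Sparks}, their number is countably infinite if and only if $H$ is finite.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:complete} shows that an arithmetical classification of clonoid lattices by cardinality is possible only for restricted classes of clones. Theorem~\ref{thm:trichotomy} provides two such classes for the source clone $\clJ_A$: targets with a cube operation, and targets no larger than the source. We mention three questions that our results leave open.

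First, is countability of $\closys{\clJ_A,C}$ also $\Pi^1_1$-complete? Our description of the infinite clonoid lattices uses closure under $\clM$ to move a critical set from one cube to another, and minors alone do not allow this.

Second, for $\card A\geq3$, what is the least size of a set carrying a clone $C$ without a cube operation for which $\closys{\clJ_A,C}$ is countable? Such clones exist by Theorem~\ref{thm:JA} and the decidability of cube terms, and the size exceeds $\card A$ by Theorem~\ref{thm:trichotomy}.

Third, our clones are presented by generating operations. Does the cardinality problem remain undecidable when the two clones are presented by finitely many invariant relations?

\end{document}
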